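\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ts}{\tilde\sigma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Lifting curves with automorphisms:\\ from characteristic $p^2$ to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
Let a finite group $G$ act on a smooth projective curve $X$ over an
algebraically closed field $k$ of characteristic $p\geq 11$. Suppose that
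$(X,G)$ lifts to $\OO/p^2$, where $\OO$ is a discrete valuation ring finite over
$W(k)$. We prove that $(X,G)$ lifts to characteristic zero if $\OO$ is tamely
ramified, whatever the group and the ramification of the action. The same holds
for every $\OO$ if the wild inertia groups are elementary abelian. For arbitrary
$p$ and $\OO$, it suffices to lift modulo an explicit power of $p$ which depends
only on $p$ and on the different of $\OO$.
\end{quote}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, with ring of
Witt vectors $W$. Let $X$ be a smooth connected projective curve over $k$ and $G$
a finite subgroup of $\Aut_kX$. If $A$ is a complete noetherian local $W$-algebra
with residue field $k$, the pair $(X,G)$ \emph{lifts to $A$} when it is the
special fibre of a smooth proper $A$-curve with an action of $G$. Throughout,
$\OO$ is the ring of integers of a finite extension $K$ of $W[1/p]$, and to
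\emph{lift to characteristic zero} is to lift to some such ring. Tame actions
lift to $W$ \cite{SGA}. Wild actions need not lift at all.

\medskip\noindent{\bf Example.}
For $p\geq5$, Roquette's curve $y^2=x^p-x$ has genus $g=(p-1)/2$ and $2p(p^2-1)$
automorphisms. This is more than $84(g-1)$, so the curve and its group do not
lift to characteristic zero. Like every pair, they do lift to all the rings
$\OO/p$, since these are $k$-algebras.

\medskip
How far must one lift a pair to be sure that it lifts to characteristic zero? For
a fixed pair and a fixed $\OO$, some finite level is enough \cite{Gb}. Averaging
over the group gives a level of about $|G|^2$, which is unbounded. Cornelissen
and M\'ezard \cite{CM} found that for \emph{weakly ramified} actions, those with
trivial second ramification groups, the matter is already decided in
characteristic $p^2$. Their proof is a calculation with the explicit form of
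these actions. Cornelissen \cite{Co} raised the problem of what happens in
general, noting that there was no further reason for $p^2$ to be the critical
value.

We study this problem for lifts to quotients of discrete valuation rings, with no
bound on the conductors. The \emph{wild inertia groups} of $(X,G)$ are the Sylow
$p$-subgroups of the stabilizers of the points of $X$. Our main result is the
following.

\begin{theorem}\label{main}
Let $p\geq11$. Suppose that $(X,G)$ lifts to $\OO/p^2$ and that one of the
following holds:

\textup{a.} $\OO$ is tamely ramified over $W$;

\textup{b.} the wild inertia groups of $(X,G)$ are elementary abelian.

\noindent Then $(X,G)$ lifts to characteristic zero.
\end{theorem}

Case a puts no condition on the action, and case b puts none on $\OO$. By the
example, $p^2$ cannot be replaced by $p$ in either case.

Theorem \ref{main} is a special case of a statement for all primes and all rings.
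Let $v$ be the valuation of $\bar K$ with $v(p)=1$. Let $\pi$ be a uniformizer of
$\OO$ and $\dd$ a generator of the different of $\OO/W$. Recall that
$v(\pi\dd)\geq1$, with equality exactly when $\OO$ is tamely ramified.

\begin{theorem}\label{general}
Let $p$ be any prime and $0\neq\varepsilon\in\OO$. Suppose that $(X,G)$ lifts to
$\OO/\varepsilon$.

\textup{i.} The pair lifts to characteristic zero if
$$v(\varepsilon)\geq w+\frac{10}{p-1},$$
where either \textup{(a)} $w=v(\pi\dd)$, or \textup{(b)} $w$ is a positive integer
and the wild inertia groups are abelian and killed by $p^w$.

\textup{ii.} The pair lifts to $\OO$ itself if
$v(\varepsilon)>2v(p\dd)+\dfrac4{p-1}$.
\end{theorem}

Thus, over a given ring $\OO$, a single finite level decides the lifting problem
for all curves and all finite groups.

In Section 2 we reduce Theorem \ref{general} to a statement about $k[[t]]$.
Section 3 proves that statement. We cut the $p$-adic disc into pieces, correct
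the approximate action on each piece, and glue. The precision needed for this is
governed by the different of the action along the disc. The main step
(Proposition \ref{bound}) bounds this geometric different by the arithmetic
different $\dd$, by means of Tsen's theorem. Section 4 contains a corollary, an
example, a discussion of earlier work and some questions.

\section{From global to local}

A \emph{local action} is a finite subgroup $G$ of $\Aut_kk[[t]]$. It is an
extension of a cyclic group of order prime to $p$ by its Sylow $p$-subgroup
$G_1$, which consists of the $\sigma$ with $\sigma(t)\equiv t \bmod t^2$. A lift
to $A$ is an action of $G$ on the $A$-algebra $A[[t]]$ with the given reduction.

A lift of $(X,G)$ to $A$ gives, by completion, a lift of the local action of each
stabilizer. Conversely, choose a point in each ramified orbit and a lift to $\OO$
of the local action at that point. The local-global principle
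(\cite[\S3.3]{BM}; see also \cite[\S3]{Ob}) says that these lifts are induced by
a lift of $(X,G)$ to $\OO$. Theorem \ref{general} therefore follows from the next
result.

\begin{theorem}\label{local}
Let $G\subset\Aut_kk[[t]]$ be a local action which lifts to $\OO/\varepsilon$.

\textup{i.} Suppose that $v(\varepsilon)\geq w+10/(p-1)$, where either
\textup{(a)} $w=v(\pi\dd)$, or \textup{(b)} $w$ is a positive integer and $G_1$ is
abelian and killed by $p^w$. Then the action lifts to characteristic zero.

\textup{ii.} If $v(\varepsilon)>2v(p\dd)+4/(p-1)$, then the action lifts to $\OO$.
\end{theorem}

\begin{rem}
The lift constructed in part i is defined over a finite extension of $\OO$. We do
not claim that it extends the given lift to $\OO/\varepsilon$.
\end{rem}

\section{Local study}

Put $|\cdot|=p^{-v(\cdot)}$ and $\lambda=\zeta_p-1$, so that $v(\lambda)=1/(p-1)$.
We write $\OO'$ for the ring of integers of a sufficiently large finite extension
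$K'$ of $K$, and $\varpi$ for a uniformizer of $\OO'$. We may assume $G\neq1$. We
use two classical facts.

\smallskip
(T) If $L/M$ is a finite Galois extension with group $\Gamma$, and every finite
extension of $M$ has trivial Brauer group, then $L^\times$ is a cohomologically
trivial $\Gamma$-module \cite[X, \S7]{Se}. In particular, every element of norm
$1$ has the form $\prod_{\sigma\in\Gamma}\sigma(h_\sigma)/h_\sigma$. By Tsen's
theorem, this applies to function fields of curves over $\bar K$.

\smallskip
(A) If $L/M$ is a finite Galois extension of complete valued fields of mixed
characteristic, with group $\Gamma$, then for each $f\in L$ there is $h\in M$ with
$|f-h|\leq|\lambda|^{-2}\max_{\sigma\in\Gamma}|\sigma f-f|$. Ax \cite{Ax} proves
this with the constant $|p|^{-p/(p-1)^2}$, which is at most $|\lambda|^{-2}$.

\subsection{Approximate actions}

Until the end of \S\ref{glue} we assume the hypotheses of Theorem \ref{local}.i.
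Put $\delta_0=\dd\lambda^4$ in case (a) and $\delta_0=p^w\lambda$ in case (b). Then
\begin{equation}\label{ineq}
|\varepsilon|<|p\lambda^3|\leq|\lambda^4|,\qquad
|\varepsilon|<|\delta_0\lambda^6|,\qquad
\text{and in case (a)}\quad|\varepsilon/\pi|<|\delta_0\lambda^3|.
\end{equation}
Lift the automorphism $\sigma$ of $(\OO/\varepsilon)[[t]]$ to an
$\OO$-automorphism $\ts$ of $\OO[[t]]$, with $\tilde1=\mathrm{id}$. Then
$$\ts\tilde\tau(t)\equiv\widetilde{\sigma\tau}(t)\bmod\varepsilon .$$
Put $P_\sigma=\ts(t)-t$. For $\sigma\neq1$, this series is nonzero modulo $\pi$.

Let $D$ be the open unit disc of $\bar K$. Write $D(a,r)$ for the closed disc with
centre $a\in D$ and radius $r<1$, and $|\cdot|_{a,r}$ for the supremum norm on it.
All radii are taken in $|\bar K^\times|$. Each series $\ts(t)$ is an isometry of
$D$. Hence $G$ acts on the set of open or closed discs of radius at least
$|\lambda^2|$, and $\sigma$ stabilizes $D(a,r)$ if and only if
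$|P_\sigma|_{a,r}\leq r$. For $\sigma\ne1$, the ratio $|P_\sigma|_{a,r}/r$ is
continuous and piecewise monomial in $r$, and it tends to $1$ as $r\to1$.

\begin{lemma}\label{small}
Let $\sigma\neq1$ and $a\in D$.

\textup{i.} We have $|P_\sigma|_{a,r}\geq|\lambda|r$ for $|\lambda^2|\leq r<1$.

\textup{ii.} Suppose that $|P_\sigma(a)|<|\lambda^2|$. Then
$|P_\sigma'(a)|\geq|\lambda|$, and $P_\sigma$ has exactly one zero $b$ with
$|b-a|<|\lambda|$. This zero satisfies $|b-a|\leq|P_\sigma(a)/\lambda|$.
\end{lemma}

\begin{proof}
i. If the inequality fails for $\sigma$, it fails for all powers of $\sigma$,
because $|\varepsilon|<|\lambda|r$. So we may assume that $\sigma$ has prime order
$q$. After increasing $r$, we may also assume that $\kappa=|P_\sigma|_{a,r}/r$
satisfies $|\varepsilon/(p\lambda^2)|<\kappa<|\lambda|$. The operator $\ts-1$ has
norm at most $\kappa$ on the functions on $D(a,r)$. Since $\kappa^{p-1}<|p|$, the
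term $j=1$ strictly dominates the sum
$$\ts^q(t)-t=\sum_{j=1}^q\binom qj(\ts-1)^{j-1}P_\sigma .$$
Hence $|\varepsilon|\geq|q|\kappa r\geq|p\lambda^2|\kappa$, a contradiction.

ii. Choose $r$ with $\max(|P_\sigma(a)/\lambda|,|\lambda^2|)<r<|\lambda|$. By i,
$$|\lambda|r\leq\max\bigl(|P_\sigma(a)|,\ |P'_\sigma(a)|r,\ r^2\bigr).$$
This forces $|P'_\sigma(a)|\geq|\lambda|$. The rest follows from the Newton polygon.
\end{proof}

\subsection{Correcting an approximate action}

\begin{lemma}\label{roots}
Let $\varpi,\theta$ be non-zero-divisors of a $\varpi$-adically complete ring $R$.
Let $F\in R[Z]$ be monic of degree $n$, and let $z_1,\dots,z_n\in R$. Suppose that
$z_i-z_j$ divides $\theta$ for $i\neq j$, and that
$\varpi\theta\prod_{j\neq i}(z_i-z_j)$ divides $F(z_i)$ for all $i$. Then $F$ has
exactly one root in each set $z_i+\varpi\theta R$.
\end{lemma}

\begin{proof}
Lagrange interpolation in $R[1/\theta]$ gives
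$$F(Z)=\prod_j(Z-z_j)+\varpi\theta\sum_jc_j\prod_{l\neq j}(Z-z_l),\qquad c_j\in R.$$
Put $Z=z_i+\varpi\theta\xi$ and $b_j=\theta/(z_i-z_j)$. After division by
$\varpi\theta\prod_{j\neq i}(Z-z_j)$, the equation $F(Z)=0$ becomes
$$\xi=-c_i-\varpi\xi\sum_{j\neq i}\frac{b_jc_j}{1+\varpi b_j\xi}.$$
The right side is a $\varpi$-adic contraction of $R$.
\end{proof}

In the rest of this subsection, $\Lambda$ is a finite flat local $\OO$-algebra and
$\varpi$ is any non-zero-divisor in its maximal ideal $\mathfrak m$. The main case
is $\Lambda=\OO'$. Let $R$ be one of the following rings:
\begin{itemize}
\item the $\varpi$-adic completion $\Lambda\{z\}$ of $\Lambda[z]_{\mathfrak m[z]}$;
\item the $\varpi$-adic completion of $\Lambda[z,1/Q(z)]$, with $Q$ monic (a closed
disc with holes);
\item $\Lambda[[z,y]]/(zy-c)$, with $c\in\mathfrak m$ a non-zero-divisor (an open
annulus);
\item $\Lambda[[z]]$ (an open disc).
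\end{itemize}
In the first two cases, put $g=1$ and let $A=\Lambda\langle z\rangle$ be the ring
of restricted power series. In the last two, put $g=z$ and $A=\Lambda[[z]]$.

\begin{prop}\label{correct}
Let $\Gamma$ be a group of order $n$. For $\sigma\in\Gamma$, let $\ts$ be a
$\Lambda$-automorphism of $A$ which extends to $R$ and satisfies $\ts(g)\in gR^\times$,
with $\tilde1=\mathrm{id}$. Put
$$z_\sigma=\ts(z),\qquad d_{\sigma,\tau}=(z_\sigma-z_\tau)/g,\qquad
f=\prod_{\sigma\in\Gamma}z_\sigma .$$
Suppose that there are non-zero-divisors $\eta,\theta\in\Lambda$ such that, in $R$,

\textup{(C1)} $\ts(z_\tau)\equiv z_{\sigma\tau}\bmod\eta g$ for all $\sigma,\tau$;

\textup{(C2)} $d_{\sigma,\tau}$ divides $\theta$ for $\sigma\neq\tau$;

\textup{(C3)} $\varpi\theta\prod_{\tau\neq\sigma}d_{\sigma,\tau}$ divides $\eta$ for all $\sigma$.

\noindent Then there is a unique continuous action $\sigma\mapsto\sigma^*$ of $\Gamma$ on the
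$\Lambda$-algebra $R$ which fixes $f$ and satisfies
$\sigma^*z\equiv z_\sigma\bmod\varpi\theta g$. It is faithful, and $f'(z)$ is a
unit times $\prod_{\sigma\neq1}(z-z_\sigma)$.
\end{prop}

\begin{proof}
The series $f\in A$ has Weierstrass degree $n$. So $f(Z)-f(z)=U(Z)F(Z)$, where
$F\in R[Z]$ is monic of degree $n$, and $U$ is a unit of $R\langle Z\rangle$ if
$g=1$ and of $R[[Z]]$ if $g=z$. By (C1), $f(z_\sigma)=\ts(f)$ is congruent to $f$
modulo $\eta g^n$. Hence $F(z_\sigma)\in\eta g^nR$. Lemma \ref{roots}, with
$\theta g$ in place of $\theta$, gives a unique root
$z_\sigma^*\equiv z_\sigma\bmod\varpi\theta g$ of $F$.

For $\xi\in R$, the substitution $z\mapsto z+\varpi\theta g\xi$ defines an
automorphism of $R$; on an annulus it sends $y$ to $y/(1+\varpi\theta\xi)$. So
there is an automorphism $\sigma^*$ with $\sigma^*z=z^*_\sigma$, and it fixes $f$.
The element $\sigma^*\tau^*z$ is a root of $F$ which is congruent to
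$z_{\sigma\tau}$ modulo $\varpi\theta g$. By uniqueness,
$\sigma^*\tau^*=(\sigma\tau)^*$.

By (C2), $z_\sigma^*-z_\tau^*$ is a unit times $z_\sigma-z_\tau$. Thus the action
is faithful and $F=\prod_\sigma(Z-z^*_\sigma)$. Finally, $f'(z)=U(z)F'(z)$.
\end{proof}

\subsection{A bound for the different}\label{diff}

We need some first-order thickenings of $\OO'$. Write $\OO'=\OO[u]/(E)$, where $E$
is the Eisenstein polynomial of $\varpi$. Put $\Lambda_1=\OO[u]/(E^2)$. The
square-zero ideal $I=E\Lambda_1$ is a free $\OO'$-module with basis $E$. For
$0\neq c\in\OO'$, put
$$\Lambda_c=\Lambda_1+c^{-1}I\subset\Lambda_1[1/p].$$
This is a finite flat local $\OO$-algebra in which $u$ is a non-zero-divisor. It is
an extension of $\OO'$ by the square-zero ideal $c^{-1}I$.

\begin{lemma}\label{zeta}
Let $n$ be a power of $p$ with $|n|<|\dd\lambda|$. Let $\zeta\in\OO'$ be a
primitive $n$-th root of unity, and let $\tilde\zeta\in\Lambda_1$ lift $\zeta$.
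Then $\tilde\zeta^n=1+\gamma E$, with $\gamma\in\OO'$ and $|\gamma|=|\dd\lambda|$.
\end{lemma}

\begin{proof}
The $\OO'$-module $\Omega_{\OO'/W}$ is cyclic, so its submodules are totally
ordered. By transitivity of the different, the submodules generated by $d\pi$ and
by $d\zeta$ are isomorphic to $\OO'/\dd$ and $\OO'/(n/\lambda)$. So the image of
$d\zeta$ in $\Omega_{\OO'/\OO}=(\OO'/E'(\varpi))\,d\varpi$ is nonzero, and its
annihilator is generated by $n/(\dd\lambda)$. If we represent $\tilde\zeta$ by a
polynomial in $\OO[u]$, this says that
$|E'(\varpi)/\tilde\zeta'(\varpi)|=|n/(\dd\lambda)|$. Differentiating
$\tilde\zeta^n=1+\gamma E$ at $u=\varpi$ gives
$n\zeta^{n-1}\tilde\zeta'(\varpi)=\gamma E'(\varpi)$, and the lemma follows.
\end{proof}

Define the \emph{different} of the approximate action on $D(a,r)$ by
$$\delta(a,r)=\prod_{\sigma\in G,\ \sigma\neq1}\min\bigl(1,\ |P_\sigma|_{a,r}/r\bigr).$$
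Only elements of $G_1$ which stabilize $D(a,r)$ contribute to this product, since
$P'_\sigma$ is a unit for $\sigma\notin G_1$.

\begin{prop}\label{bound}
We have $\delta(a,r)\geq|\delta_0|$ for all $a\in D$ and $|\lambda^2|\leq r<1$.
\end{prop}

\begin{proof}
Suppose that $\delta(a,r)<|\delta_0|$. The function $\delta(a,r)$ is continuous in
$r$ and tends to $1$. Increasing $r$, we may take it as close to $|\delta_0|$ as we
like while keeping the strict inequality. Choose $\delta\in\OO'$ with
$|\delta|=\delta(a,r)$. By \eqref{ineq} we may assume that
\begin{equation}\label{close}
|\delta|<|\delta_0|,\qquad|\varepsilon|<|\delta\lambda^3|,\qquad
\text{and in case (a)}\quad|\varepsilon/\pi|<|\delta\lambda^3|.
\end{equation}
Let $\Gamma$ be the stabilizer of $D(a,r)$ in $G_1$, and let $n$ be its order. Take
$\OO'$ to contain $a$ and $\lambda$, with $r=|\rho|$ for some $\rho=\varpi^j$. Put
$z=(t-a)/\rho$.

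\medskip\noindent{\sc A true action at the generic point.}
In the discrete valuation ring $R=\OO'\{z\}$ we have
$$z_\sigma-z_\tau\equiv\tilde\tau(z_{\tau^{-1}\sigma}-z)\bmod\varepsilon/\rho .$$
By Lemma \ref{small}, it follows that
$|z_\sigma-z_\tau|=|P_{\tau^{-1}\sigma}|_{a,r}/r\geq|\lambda|$ for $\sigma\ne\tau$.
Hence $\prod_{\tau\neq\sigma}|z_\sigma-z_\tau|=|\delta|$. By \eqref{close},
Proposition \ref{correct} applies with $\theta=\lambda$ and $\eta=\varepsilon/\rho$.
By uniqueness, the resulting action is compatible with enlarging $\OO'$.

Let $L$ be the fraction field of $R$, and let $M$ be the closure of $K'(f)$ in $L$.
The reduction of $f$ is a polynomial of degree $n$ in $z$. So $[L:M]=n$,
$R=\OO_M[z]$ and $M=L^\Gamma$. The different of $L/M$ is generated by
$\prod_{\sigma\ne1}(z-\sigma^*z)$, hence by $\delta$. We thus have
\begin{equation}\label{trace}
\Tr_{L/M}(R)\subset\delta\OO_M,\qquad|f'(z)|=|\delta|.
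\end{equation}

\noindent{\sc Case \textup{(b)}.}
Put $q=p^w$ and assume that $\zeta_q\in\OO'$. By Kummer theory, $L$ is generated
over $M$ by nonzero elements $y_i$ with $y_i^q\in M$. Let $\partial=d/df$, and
consider the ring homomorphism
$$T:L\to L[[Y]],\qquad T(h)=\sum_m\partial^m(h)Y^m/m!\,.$$
For $h\in M$ we have $|\partial^m(h)/m!|\leq|h|$. So $T(y_i)/y_i$ is the $q$-th
root, with constant term $1$, of a series in $1+Y\OO_M[[Y]]$. It therefore
converges for $|Y|<|q\lambda|$, and so does $T(h)$ for every $h\in L$.

For $r'<|q\lambda|$, the Gauss norm of radius $r'$ of $T(h)$ defines an absolute
value on $L$ which extends that of $M$. As $M$ is complete, it equals $|h|$. Taking
$h=z$ gives $r'/|f'(z)|\leq1$. Hence $|\delta|\geq|q\lambda|=|\delta_0|$, contrary
to \eqref{close}.

\medskip\noindent{\sc Case \textup{(a)}: a relation from Tsen's theorem.}
By \eqref{trace}, $|n|=|\Tr(1)|\leq|\delta|<|\dd\lambda|$. Let $\zeta$ be a
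primitive $n$-th root of unity. The extension $L\bar K/M\bar K$ has group $\Gamma$,
and $\zeta$ has norm $1$ in it. Since $M$ is a completion of $K'(f)$, the absolute
Galois group of $M\bar K$ is a closed subgroup of that of $\bar K(f)$. It therefore
has cohomological dimension at most $1$, and (T) applies. After enlarging $\OO'$,
we obtain
\begin{equation}\label{tsen}
\zeta=\prod_{\sigma\in\Gamma}\sigma^*(h_\sigma)/h_\sigma,\qquad h_\sigma\in L^\times.
\end{equation}
Multiplying the $h_\sigma$ by constants, we may assume that they lie in $R^\times$.
We now fix $\OO'$, with $\zeta\in\OO'$, and rescale $z$ by a unit so that $\rho$ is
still a power $\varpi^j$.

\medskip\noindent{\sc Case \textup{(a)}: thickening the action.}
Here we use that the series $\ts(t)$ have coefficients in $\OO$. Lift $a$ to
$\tilde a\in\Lambda_1$ and substitute $t=\tilde a+u^jz$. This defines lifts of the
series $z_\sigma$, for which we keep the same notation. Their coefficients of
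positive degree lie in $\Lambda_1$ and tend to $0$. Their constant terms
$u^{-j}P_\sigma(\tilde a)$ lie in $\Lambda_\rho$, because $P_\sigma(a)\in\rho\OO'$.
So $z_\sigma\in\Lambda_\rho\langle z\rangle$.

We apply Proposition \ref{correct} to $\tilde R=\Lambda_{\rho\lambda}\{z\}$, with $u$
in place of $\varpi$. This ring is an extension of $R$ by the square-zero ideal
$J=(\rho\lambda)^{-1}I\otimes_{\OO'}R$.

Let $\sigma\neq\tau$. The image of $z_\sigma-z_\tau$ in $R$ is a unit times some
$\varpi^i$ dividing $\lambda$. So $z_\sigma-z_\tau$ is the sum of $u^i$ times a unit
and an element of $\rho^{-1}I\otimes R\subset u^iJ$. It is therefore $u^i$ times a
unit of $\tilde R$. This gives (C2) with $\theta=u^l$, where
$|\varpi^l|=|\lambda|$.

Let $m=[K':K]$ and $\varepsilon\OO=\pi^N\OO$. From $\pi\in u^m\Lambda_1+I$ and
$I^2=0$ we get $\varepsilon\in u^{m(N-1)}\Lambda_1$. This gives (C1) with
$\eta=u^{m(N-1)-j}$. Condition (C3) now compares two powers of $u$. It amounts to
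$|\varepsilon/(\pi\rho)|<|\lambda\delta|$, which holds by \eqref{close}.

So $\Gamma$ acts on the $\Lambda_{\rho\lambda}$-algebra $\tilde R$. By uniqueness,
this action lifts the one on $R$.

\medskip\noindent{\sc Case \textup{(a)}: taking the norm.}
Lift each $h_\sigma$ to a unit $\tilde h_\sigma$ of $\tilde R$. By \eqref{tsen},
$$\prod_{\sigma}\sigma^*(\tilde h_\sigma)/\tilde h_\sigma
=\tilde\zeta\,\bigl(1+(\rho\lambda)^{-1}bE\bigr)\qquad\text{for some }b\in R.$$
The product of the $\Gamma$-conjugates of the left side is $1$. For the right side,
this product is $1+\bigl(\gamma+(\rho\lambda)^{-1}\Tr(b)\bigr)E$, with $\gamma$ as
in Lemma \ref{zeta}. Hence $\Tr(b)=-\rho\lambda\gamma$. By \eqref{trace},
$$|\delta|\geq|\rho\lambda\gamma|\geq|\dd\lambda^4|=|\delta_0|,$$
contrary to \eqref{close}.
\end{proof}

\subsection{Cutting the disc}

Let $S$ be the set of zeros in $D$ of the $P_\sigma$ with $\sigma\neq1$. It is
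finite and nonempty by Weierstrass preparation. A \emph{leaf} is an open disc of
radius $|\lambda^2|$ which meets $S$.

Let $a$ be a zero of $P_\tau$, with $\tau\ne1$, and let $a'$ be its image under
$\ts$. Then $|P_{\tau'}(a')|\leq|\varepsilon|$ for the conjugate $\tau'$ of $\tau$
by $\sigma$. By Lemma \ref{small}.ii,
\begin{equation}\label{near}
a'\text{ lies within }|\varepsilon/\lambda|<|\lambda^3|\text{ of a zero of }P_{\tau'}.
\end{equation}
Thus $G$ permutes the leaves.

A \emph{vertex} is a closed disc $D(a,\max(|a-b|,|\lambda^2|))$ with $a,b\in S$. Its
\emph{holes} are those of its maximal open subdiscs which meet $S$. The holes of
radius $|\lambda^2|$ are the leaves. Every other hole contains a largest vertex, and
so does $D$. This partitions $D$ into finitely many \emph{pieces}, of three kinds:
\begin{itemize}
\item a vertex minus its holes;
\item an annulus, obtained from $D$, or from a hole which is not a leaf, by removing
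its largest vertex;
\item a leaf.
\end{itemize}
The pieces form a tree, rooted at the outermost annulus, on which $G$ acts.

On each piece we use a coordinate $z=(t-a)/\rho$. Here $|\rho|$ is the outer radius,
and $a$ is a point of $S$ in the vertex, inner vertex or leaf concerned. The analytic
functions over $K'$ which are bounded by $1$ on the piece form one of the last three
rings listed before Proposition \ref{correct}, with $\Lambda=\OO'$. From now on, put
$$\eta=\varepsilon/\lambda^3,\qquad\text{so that}\quad|\eta|<|\delta_0\lambda^3|.$$

\begin{lemma}\label{pieces}
Let $R$ be the ring of a piece and $\Gamma$ its stabilizer. The $\ts$, for
$\sigma\in\Gamma$, satisfy the hypotheses of Proposition \ref{correct} with this
$\eta$ and with $\theta=\lambda$. On a leaf, this holds after changing each $z_\sigma$
by a constant in $\eta\OO'$.
\end{lemma}

\begin{proof}
Consider first a vertex minus its holes, or an annulus. The group law holds on $z$
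modulo $\varepsilon/\rho$. This gives (C1) in the first case. On an annulus with inner
radius $|c\rho|\geq|\lambda^2|$, the identity
$\varepsilon/\rho=zy\,\varepsilon/(c\rho)$ gives (C1). Moreover $z_\sigma/z$ is a unit
there, since $c$ divides the constant term of $z_\sigma$.

No $P_\sigma$ with $\sigma\neq1$ vanishes on the piece. At a point $x$ of the piece,
with $r=|x-a|$, we therefore have $|P_\sigma(x)|=|P_\sigma|_{a,r}$. Together with (C1)
and Lemma \ref{small}.i, this shows that
\begin{equation}\label{size}
|d_{\sigma,\tau}(x)|=|P_{\tau^{-1}\sigma}|_{a,r}/r\geq|\lambda|\qquad(\sigma\ne\tau).
\end{equation}
By Proposition \ref{bound}, $\prod_{\tau\neq\sigma}|d_{\sigma,\tau}(x)|\geq|\delta_0|$.
These pointwise bounds give (C2) and (C3).

Consider now a leaf, whose centre $a$ is a zero of $P_\tau$ with $\tau\ne1$. Then
$\tau\in\Gamma$. By the chain rule, $\sigma\mapsto1+P'_\sigma(a)$ is a homomorphism
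from $\Gamma$ to $(\OO'/\lambda^2)^\times$. By Lemma \ref{small}.ii it is injective, so
$\Gamma$ is abelian. For $\sigma\in\Gamma$ we thus have $\tau'=\tau$ in \eqref{near}.
As $a$ is the only zero of $P_\tau$ in the leaf, we get
$|P_\sigma(a)|\leq|\varepsilon/\lambda|$.

Replace $\ts(t)$ by $\ts(t)-P_\sigma(a)$. This changes $z_\sigma$ by a constant in
$\eta\OO'$. Now every $\ts$ fixes the point $z=0$, so (C1) holds with $g=z$. Also
$d_{\sigma,1}\equiv P'_\sigma(a)\bmod\lambda^2$. Hence \eqref{size} holds throughout
the leaf with $r=|\lambda^2|$, and we conclude as before.
\end{proof}

\subsection{Gluing}\label{glue}

Two adjacent pieces meet along a \emph{boundary}. Its ring $\EE$ is the $\varpi$-adic
completion of $\OO'[[x]][1/x]$. Here $x=z$ at the outer end of an annulus or a leaf, and
$x=y$ at the inner end of an annulus. It is a complete discrete valuation ring which
contains the rings of both pieces. The stabilizer $\Gamma$ of the boundary is that of
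the inner piece. The actions which Proposition \ref{correct} provides on the two pieces
extend by continuity to two actions $\sigma\mapsto\sigma_1$ and $\sigma\mapsto\sigma_2$
of $\Gamma$ on $\EE$.

\begin{lemma}\label{conj}
There is an $\OO'$-automorphism $\psi$ of $\EE$, trivial modulo $\varpi$, such that
$\psi\sigma_2\psi^{-1}=\sigma_1$ for all $\sigma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $f_1,f_2$ be the functions $f$ of the two pieces. At the inner end of an annulus we
rescale, replacing $z$ by $z/c$ and $f$ by $f/c^{|\Gamma|}$. The coordinates of both
pieces then satisfy $|z|=|dz/dx|=1$ in $\EE$. For $\sigma\in\Gamma$ and $i=1,2$,
$$\sigma_i\equiv\ts\bmod\varpi\lambda,\qquad\sigma_if_i=f_i,\qquad
\ts f_i\equiv f_i\bmod\eta .$$
An element which stabilizes a vertex and moves one of its holes has $|z_\sigma-z|=1$.
So the last assertion of Proposition \ref{correct} shows that $df_1/dx$ and $df_2/dx$
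have the same absolute value $|\delta|$, for some $\delta\in\OO'$. By Proposition
\ref{bound}, $|\delta|\geq|\delta_0|$.

Let $h\in\EE$ satisfy $|h'|=|\delta|$. Then $|h^{(j)}|\leq|\delta|$ and
$|j!|\geq|\lambda|^{j-1}$ for all $j\geq1$. By Taylor's formula,
\begin{equation}\label{iso}
\xi\longmapsto\frac{h(x+\xi)-h(x)}{h'(x)}
\quad\text{is an isometry of $\varpi\lambda\EE$ onto itself,}
\end{equation}
since it differs from the identity by a contraction.

The automorphism $\varphi=\sigma_1^{-1}\ts$ is trivial modulo $\varpi\lambda$, and it
fixes $f_1$ modulo $\eta$. By \eqref{iso} for $f_1$, it is trivial modulo $\eta/\delta$.
By \eqref{iso} for $f_2$, it fixes $f_2$ modulo $\eta$. Hence
$\sigma_1f_2\equiv f_2\bmod\eta$ for all $\sigma\in\Gamma$. By (A), there is an element
$h$, fixed by all the $\sigma_1$, with
$$|h-f_2|\leq|\eta/\lambda^2|<|\delta\lambda|.$$
By \eqref{iso}, we have $h=\psi(f_2)$ for an automorphism $\psi:x\mapsto x+\xi$ with
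$\xi\in\varpi\lambda\EE$. In particular $|h'|=|\delta|$. The automorphisms
$\psi\sigma_2\psi^{-1}$ and $\sigma_1$ both fix $h$, and they are congruent modulo
$\varpi\lambda$. By \eqref{iso} for $h$, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}.i]
Choose one piece in each $G$-orbit, working inwards from the root, so that the outer
neighbour of a chosen piece is chosen. Let $\mathcal R$ be the product of the rings of
all the pieces. We identify the rings within an orbit by means of the $\tilde\tau$, for
coset representatives $\tau$, and induce the actions given by Lemma \ref{pieces} on the
chosen pieces. This defines an action of $G$ on $\mathcal R$ which agrees with the $\ts$
modulo $\varpi$.

Let $\mathcal F$ be the product of the rings of all the boundaries. Restriction from the
outer and from the inner pieces gives homomorphisms $j_1,j_2:\mathcal R\to\mathcal F$,
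and two corresponding actions of $G$ on $\mathcal F$. Each orbit of boundaries has
exactly one member lying between two chosen pieces. Applying Lemma \ref{conj} to these
members and inducing, we get an automorphism $\psi$ of $\mathcal F$ which is trivial
modulo $\varpi$ and carries the second action to the first. So
$$B=\ker(j_1-\psi j_2:\mathcal R\to\mathcal F)$$
is a $G$-stable $\OO'$-subalgebra of $\mathcal R$.

We compute $j_1-\psi j_2$ modulo $\varpi$, where $\psi$ disappears, starting from the
leaves. For a vertex with holes at $a_i\in k$, the difference map
$$k\bigl[z,\textstyle\prod_i(z-a_i)^{-1}\bigr]\times\prod_ik[[z-a_i]]
\longrightarrow\prod_ik((z-a_i))$$
is onto, with kernel $k[z]$. For an annulus, the difference map
$$k[[z,y]]/(zy)\times k[1/y]\longrightarrow k((y))$$
is onto, with kernel $k[[z]]$. By induction on the tree, $j_1-\psi j_2$ is onto modulo
$\varpi$, and its kernel modulo $\varpi$ is the ring $k[[t]]$ coming from the root. The
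group $G$ acts on this ring by the given local action.

The rings $\mathcal R$ and $\mathcal F$ are $\varpi$-adically complete and torsion free.
Hence so is $B$, and $B/\varpi B=k[[t]]$. Any lift $t_1\in B$ of $t$ gives
$B=\OO'[[t_1]]$. The action of $G$ on $B$ is the required lift.
\end{proof}

\subsection{Lifting to $\OO$ itself}

For a true action, the norm argument of \S\ref{diff} works on the whole disc at once.
Let $e=1/v(\pi)$ and $s=\lfloor e\,v(\dd\lambda^2)\rfloor$.

\begin{prop}\label{tr}
Let a finite group $H$ act on the $\OO$-algebra $\OO[[t]]$, faithfully modulo $\pi$.
Then $\pi^s=\sum_{\sigma\in H}\sigma(b)$ for some $b\in\OO[[t]]$.
\end{prop}

\begin{proof}
We may replace $H$ by its Sylow $p$-subgroup; let $n$ be its order. The constants which
are traces form an ideal of $\OO$, and the formation of this ideal commutes with
extension to $\OO'$. So it suffices to find a constant trace in $\OO'[[t]]$ of absolute
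value at least $|\dd\lambda^2|$. As $n=\Tr(1)$, we may assume that $|n|<|\dd\lambda|$.

By the Harbater--Katz--Gabber theorem \cite{Ka}, the action of $H$ on $k[[t]]$ occurs at
a fixed point of a smooth projective curve on which $H$ acts freely elsewhere. By the
local-global principle, $\OO[[t]]$ with its action is a completed local ring of a lift
of this curve. Let $L$ be the function field of the lift over $\bar K$.

Let $S\subset D$ be the set of points with nontrivial stabilizer. Let $U\subset L^\times$
be the group of functions with no zero or pole in $D\setminus S$. Then $L^\times/U$ is
the free abelian group on $D\setminus S$, which is a free $\Z[H]$-module. By (T), $U$ is
cohomologically trivial. So a primitive $n$-th root of unity can be written as
$\zeta=\prod_\sigma\sigma(h_\sigma)/h_\sigma$ with $h_\sigma\in U$. After scaling, each
$h_\sigma$ is a unit of $\OO'[[t]]$ times a product of integral powers of the $t-x$, for
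$x\in S$.

The stabilizer of $x\in S$ is cyclic. Let $\tau$ generate its subgroup of order $p$. The
derivative of $\tau(t)-t$ at $x$ has absolute value $|\lambda|$. So $x$ has a unique lift
$\tilde x\in\Lambda_\lambda$ fixed by $\tau$. By uniqueness, $H$ permutes the $\tilde x$
as it permutes the $x$. Lift each $h_\sigma$ by lifting its unit factor and replacing
each $t-x$ by $t-\tilde x$. The factors $t-\tilde x$ cancel in
$\prod_\sigma\sigma(\tilde h_\sigma)/\tilde h_\sigma$, so this product is a unit of
$\Lambda_\lambda[[t]]$. It has the form $\tilde\zeta(1+\lambda^{-1}bE)$ with
$b\in\OO'[[t]]$. Taking the norm gives $\Tr(b)=-\lambda\gamma$, and Lemma \ref{zeta}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}.ii]
Put $m=e+s$ and $\varepsilon\OO=\pi^N\OO$. The hypothesis gives $N>2m$. We show by
induction on $|G|$ that every lift to $\OO/\pi^N$ is congruent modulo $\pi^{N-m}$ to a
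lift to $\OO$.

A nontrivial $G$ is solvable, so it has a subgroup $H$ of prime index. By induction and
Proposition \ref{tr}, $\pi^s$ is an $H$-trace modulo $\pi^{m+1}$. So $[G:H]\pi^s$, and
with it $\pi^m$, is a $G$-trace modulo $\pi^{m+1}$. Hence $\pi^m$ kills $H^2(G,\Theta)$,
where $\Theta=(\OO/\pi^{m+1})[[t]]\frac d{dt}$.

Choose lifts $\ts$ to $\OO[[t]]$. Their failure to satisfy the group law is $\pi^Nc$,
where $c$ defines a $2$-cocycle with values in $\Theta$. Write $\pi^mc=d\beta$. Since
$2(N-m)\geq N+1$, correcting each $\ts$ by the vector field $-\pi^{N-m}\beta_\sigma$
gives a lift to $\OO/\pi^{N+1}$. The action modulo $\pi^{m+1}$ is unchanged, so we can
repeat this step with $N+1$ in place of $N$. The successive corrections converge.
\end{proof}

This proves Theorem \ref{local}, and hence Theorem \ref{general}. For Theorem
\ref{main}, take $w=1$ and $\varepsilon=p^2$, and note that $10/(p-1)\leq1$.

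\section{Corollaries, remarks and open questions}

The wild inertia groups of a weakly ramified action are elementary abelian. For these
groups we now have a criterion which is valid for all conductors.

\begin{cor}
Let $p\geq11$, and suppose that the wild inertia groups of $(X,G)$ are elementary
abelian. Then $(X,G)$ lifts to characteristic zero if and only if it lifts to some local
complete intersection which is finite and flat over $W/p^2$.
\end{cor}

\begin{proof}
Each $\OO/p^2$ is such a ring. Conversely, such a ring $A$ is a quotient of
$(W/p^2)[[x_1,\dots,x_r]]$ by $r$ series which form a regular sequence modulo $p$.
Lifting these series gives a finite flat $W$-algebra, which maps to some $\OO$. So $A$
maps to $\OO/p^2$, and Theorem \ref{main} applies.
\end{proof}

\begin{example}
The level in Theorem \ref{general}.ii has to grow with the different. Let $q=p^a$ with
$a\geq4$. The action of $\mu_q$ on a Lubin--Tate group for $\Z_p[\zeta_q]$ gives a local
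action of $\Z/q\Z$ together with a lift to $W[\zeta_q]$. Put
$$\OO=W[u]/\bigl(\Phi_q(1+u)+p^{a-3}u\bigr).$$
Since $p^{a-1}$ divides $\Phi_q'$, we have $v(\dd)=a-3$. The action lifts to
$\OO/\dd\simeq W[\zeta_q]/p^{a-3}$. Suppose that it lifted to $\OO$. Evaluating at a fixed
point of a generator, we would find that every constant trace is divisible by $q$.
Proposition \ref{tr} would then give $a\leq a-3+2/(p-1)$, which is false. By \cite{Ka}
and the local-global principle, the example can be made global.
\end{example}

\begin{rem}
The closest earlier result is that of Cornelissen and M\'ezard \cite{CM}. Let $R(X,G)$ be
the versal deformation ring and $\nu(X,G)$ its characteristic. They prove that
$\nu(X,G)\in\{0,p\}$ for weakly ramified actions, for every $p$. In these terms, Theorem
\ref{main} says that if $\nu(X,G)\neq0$, then there is no $W$-algebra homomorphism
$R(X,G)\to\OO/p^2$ in cases a and b. It does not bound $\nu(X,G)$, which also takes
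account of lifts to artinian rings that are not principal.
\end{rem}

\begin{rem}
Cyclic actions lift to characteristic zero, by Obus and Wewers \cite{OW} and Pop
\cite{Po}. For recent work on dihedral groups, see \cite{KR} and \cite{SO}. For general
groups there are necessary conditions, due to Bertin \cite{Be}, to Chinburg, Guralnick
and Harbater \cite{CGH}, and to Brewis and Wewers \cite{BW}. We use none of these
results. In the situation of Theorem \ref{main}, each of these obstructions already
prevents lifting to $\OO/p^2$.
\end{rem}

\begin{rem}
Cutting the disc along the tree of fixed points, and rebuilding an action by patching,
goes back to Green and Matignon \cite{GM} and Henrio \cite{He} for groups of order $p$;
see also \cite{BT}. For a true action, $\delta(a,r)$ is the different function of
\cite{CTT}. Lemma \ref{zeta} is a form of Fontaine's calculation of $d\zeta$ \cite{F1},
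and \eqref{iso} is the divided power argument of \cite{F2}. The thickening in
\S\ref{diff} was suggested by the link between the Hodge--Tate filtration and lifting to
a square-zero thickening of the base \cite[\S8]{BMS}. The successive approximation in
the proof of Theorem \ref{local}.ii is the one used by Higman and Maranda for integral
representations.
\end{rem}

\begin{rem}
We do not know whether Theorem \ref{main} holds without both a and b, that is, for an
arbitrary group and a wildly ramified ring. Our method stops where $\delta(a,r)$ becomes
smaller than the error in the group law. We also do not know whether it holds for
$p\leq7$. For $p=7,5,3,2$, Theorem \ref{general} gives it with $p^2$ replaced by
$7^3$, $5^4$, $3^6$ and $2^{11}$ respectively.
\end{rem}

\end{document}
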